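\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sg}{\mathsf g}

\begin{document}

\title[Sharp fluid approximation of the 1D Boltzmann equation]{The sharp rate of the Navier--Stokes approximation to the 1D Boltzmann equation with hard potentials}
\author{Claude}
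\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the leading term of the difference between small solutions of the one-dimensional cutoff Boltzmann equation and of the compressible Navier--Stokes equations. It is a logarithmic displacement of the diffusion waves, with a coefficient that depends analytically on the conserved masses and on nothing else in the data. The remainder is $O((1+t)^{-1+1/(2p)})$ in $L^p_x$ for all $1\le p\le\infty$. In particular, the $L^1_x$ rate $(1+t)^{-1/2+\delta}$ of Chang, Wang and Wu improves to $(1+t)^{-1/2}\log(2+t)$. For generic masses this is the exact order of the error, both for the quadratic Navier--Stokes approximation and, under an explicit condition satisfied by Maxwellian molecules, for the full system. The expansion covers hard spheres and needs no compact support, transverse symmetry or spatial smoothness of the kinetic data.
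\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $F(t,x,\xi)$, with $t\ge0$, $x\in\R$ and $\xi\in\R^3$, solve the Boltzmann equation
\[
\pa_tF+\xi^1\pa_xF=Q(F,F).
\]
Here $Q$ is the symmetric bilinear collision operator with kernel
\[
|\xi-\xi_*|^\gamma\,\mathsf b(\vartheta),\qquad 0\le\gamma\le1,\qquad 0<\mathsf b(\vartheta)\le C|\cos\vartheta| .
\]
With $\mathcal M=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and $F=\mathcal M+\sqrt{\mathcal M}f$, the equation becomes
\begin{equation}\label{BE}
\pa_tf+\xi^1\pa_xf=Lf+\Gamma(f,f),\qquad f(0)=f_0,
\end{equation}
where $\Gamma(f,g)=\mathcal M^{-1/2}Q(\sqrt{\mathcal M}f,\sqrt{\mathcal M}g)$ and $Lf=2\Gamma(\sqrt{\mathcal M},f)$.

Let $\mathbb P_0$ be the orthogonal projection onto $\ker L$ and put $\mathbb P_1=I-\mathbb P_0$. A function is \emph{microscopic} if $\mathbb P_0$ annihilates it. Set $\chi_0=\sqrt{\mathcal M}$, $\chi_a=\xi^a\chi_0$ for $a=1,2,3$, and $\chi_4=6^{-1/2}(|\xi|^2-3)\chi_0$. The functions
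\[
E_{1},E_3=\sqrt{\tfrac3{10}}\chi_0\mp\sqrt{\tfrac12}\chi_1+\sqrt{\tfrac15}\chi_4,\qquad
E_2=-\sqrt{\tfrac25}\chi_0+\sqrt{\tfrac35}\chi_4,\qquad E_4=\chi_2,\quad E_5=\chi_3
\]
form an orthonormal basis of $\ker L$ with $\mathbb P_0\xi^1E_j=\la_jE_j$. The speeds are $\la_3=-\la_1=\sqrt{5/3}$ and $\la_2=\la_4=\la_5=0$. The macroscopic variables and their masses are
\[
U_i=\langle f,E_i\rangle,\qquad M_i=\int_\R U_i(0,x)\,dx,\qquad 1\le i\le5 .
\]

\subsection{Notations}
We write $\langle\cdot,\cdot\rangle$ for the $L^2_\xi$ inner product, $\|\cdot\|_p$ for the $L^p_x$ norm, and $\|\cdot\|_{L^2}$ for the $L^2_{x,\xi}$ norm. Put
\[
\|h\|_{p,b}=\operatorname*{ess\,sup}_\xi\,\langle\xi\rangle^b\|h(\cdot,\xi)\|_p ,
\]
and let $L^\infty_b$ be the corresponding space of functions of $\xi$ alone. Throughout,
\[
T=1+t,\qquad S=1+s,\qquad y_\la=\frac{x-\la t}{\sqrt T},\qquad y_i=y_{\la_i}.
\]
Fix a smooth even function $\chi$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Write $h_\lo=\chi(D_x)h$ and $h_\hi=h-h_\lo$. The standard basis of $\R^5$ is $\mathbf e_1,\dots,\mathbf e_5$. The constants $C,c>0$, and those implicit in $\lesssim$, do not depend on time or on the data.

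\subsection{Review of previous works}
Kawashima, Matsumura and Nishida \cite{KMN} showed that the Boltzmann and Navier--Stokes equations are asymptotically equivalent in three dimensions. In one dimension the leading waves are nonlinear. They were analyzed by Kawashima \cite{Ka87} and Liu and Zeng \cite{LZ} for viscous conservation laws, and by Liu and Yu \cite{LY} for hard spheres.

The closest result to ours is that of Chang, Wang and Wu \cite{CWW}, which builds on the particle--fluid decomposition of \cite{LWW}. They take $0\le\gamma<1$ and data that are compactly supported in $x$ and even in $\xi^2,\xi^3$. For the quadratic and the full Navier--Stokes systems they prove pointwise error bounds, from which
\begin{equation}\label{old}
\|U(t)-\omega(t)\|_1\le C_\delta\,\eps\,T^{-1/2+\delta}\qquad(\delta>0),
\end{equation}
where $\omega$ is the fluid solution and $\eps$ is the size of the data. A similar loss occurs in the Chapman--Enskog approximation of relaxation systems by Bianchini, Hanouzet and Natalini \cite{BHN}, and in the comparison of physical and artificial viscosity in \cite{Ka87,LZ}. Estimate \eqref{old} leaves the true order of the error open.

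For scalar equations the true order is known. A cubic or dispersive perturbation of the Burgers equation produces a second profile of size $t^{-1}\log t$ in $L^\infty$. This was shown by Kaikina and Ruiz-Paredes \cite{KR}, Kato \cite{Kato} and Fukuda \cite{Fu}, and it is the model for our theorem.

Systems present a further difficulty. The interaction of different families produces infinitely many waves, of sizes $t^{-3/4},t^{-7/8},\dots$, all larger than $t^{-1}\log t$. For the $p$-system they were constructed by van Baalen, Popovi\'c and Wayne \cite{BPW} and by Koike \cite{Ko}. See Li, Song, Wang and Xu \cite{LSWX} for pointwise estimates after the whole hierarchy is subtracted.

\subsection{Main results}
For small $z\in\R^5$, let $\mathcal M_z$ be the Maxwellian for which $\fm(z)=(\mathcal M_z-\mathcal M)/\sqrt{\mathcal M}$ satisfies $\langle\fm(z),E_i\rangle=z_i$. The Euler flux is $\mathcal F_i(z)=\langle\xi^1E_i,\fm(z)\rangle$. Put
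\[
\sg_j=L^{-1}\mathbb P_1\xi^1E_j,\qquad A_{ij}=-\langle L\sg_i,\sg_j\rangle,\qquad
B_i^{jk}=\langle\sg_i,\Gamma(E_j,E_k)\rangle,
\]
and
\[
A_i=A_{ii},\qquad B_i=B_i^{ii},\qquad \Lambda=\operatorname{diag}(\la_i),\qquad \cQ_i(z,z')=\sum_{j,k}B_i^{jk}z_jz_k'.
\]
Since $L\fm+\Gamma(\fm,\fm)=0$, we have $\mathcal F(z)=\Lambda z-\cQ(z,z)+O(|z|^3)$. The two fluid systems of \cite{CWW}, with the transverse momenta included, are
\begin{align}
\pa_t\omega+\Lambda\pa_x\omega&=A\pa_x^2\omega+\pa_x\cQ(\omega,\omega),\tag{Q}\label{Q}\\
\pa_t\omega+\pa_x\mathcal F(\omega)&=\pa_x(\mathcal A(\omega)\pa_x\omega).\tag{NS}\label{NS}
\end{align}
System \eqref{NS} describes planar flow of a monatomic gas. Its viscosity $\mu(\Theta)$ and heat conductivity $\kappa(\Theta)$ are smooth positive functions of the temperature $\Theta$, matched so that $\mathcal A(0)=A$. The Chapman--Enskog procedure gives $\mu,\kappa\propto\Theta^{1-\gamma/2}$.

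The diffusion waves are defined through the profiles
\[
\bar h_i(y)=\frac{e^{-y^2/(4A_i)}}{\sqrt{4\pi A_i}},\qquad
\bar\phi_i(y)=1+\frac{B_i\alpha_i}{A_i}\int_{-\infty}^y\bar h_i,\qquad
\bar\zeta_i=\frac{\bar h_i}{\bar\phi_i},\qquad \bar\theta_i=\alpha_i\bar\zeta_i .
\]
Here $\alpha_i=A_iB_i^{-1}(e^{B_iM_i/A_i}-1)$, read as $M_i$ when $B_i=0$. Set
\[
(h_i,\zeta_i,\theta_i)=T^{-1/2}(\bar h_i,\bar\zeta_i,\bar\theta_i)(y_i),\qquad \phi_i=\bar\phi_i(y_i),\qquad
\cP_i=\pa_t+\la_i\pa_x-A_i\pa_x^2 .
\]
Then
\begin{equation}\label{HC}
\cP_ih_i=\cP_i\phi_i=0,\qquad A_i\pa_x\phi_i=B_i\theta_i\phi_i,\qquad
\cP_i\theta_i=B_i\pa_x\theta_i^2,\qquad \int\theta_i\,dx=M_i .
\end{equation}

\begin{theorem}[Leading term of the error]\label{thm1}
Let $0\le\gamma\le1$ and $\beta\ge6$, and fix one of the systems \eqref{Q}, \eqref{NS}. There are $\eps_0>0$, an integer $s_0$, and a real-analytic map $d$ from a ball about $0\in\R^5$ into $\R^5$, with $|d(M)|\le C|M|^3$, such that the following holds. Suppose that
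\begin{equation}\label{data}
\|\langle x\rangle f_0\|_{1,\beta}+\|\langle x\rangle f_0\|_{\infty,\beta}+\|\langle x\rangle\omega_0\|_{W^{s_0,1}}\le\eps\le\eps_0,
\qquad \int_\R\omega_0\,dx=M .
\end{equation}
Then the solution $f$ of \eqref{BE} and the fluid solution $\omega$ with data $\omega_0$ exist globally. For $1\le p\le\infty$, $1\le i\le5$ and $t\ge0$,
\begin{equation}\label{main}
\big\|U_i(t)-\omega_i(t)-d_i(M)\log T\;\pa_x\zeta_i(t)\big\|_p\le C\eps\,T^{-1+\frac1{2p}} .
\end{equation}
In particular,
\begin{gather}
\|U(t)-\omega(t)\|_p\le C\big(\eps+|M|^3\log T\big)T^{-1+\frac1{2p}},\label{upper}\\
\lim_{t\to\infty}\frac{T^{1-\frac1{2p}}}{\log T}\,\|U_i(t)-\omega_i(t)\|_p=|d_i(M)|\,\|\bar\zeta_i'\|_p .\label{limit}
\end{gather}
\end{theorem}

The data of \cite{CWW}, with their choice $\omega_0=\chi(D_x)U(0)$, satisfy \eqref{data} up to a constant factor. Hence \eqref{upper} improves \eqref{old}. Moreover, the endpoint rate $T^{-1/2}$ holds in $L^1$ if and only if $d(M)=0$, and it always holds once the explicit term in \eqref{main} is subtracted. When $M_i\ne0$, that term is the first-order effect of translating $\theta_i$ by $-(d_i/\alpha_i)\log T$. Since $d$ depends only on the masses, no other choice of $\omega_0$ in the class \eqref{data} removes it.

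The second theorem shows that the logarithm does occur. It involves the Burnett dispersion coefficient of the sound wave,
\[
\varkappa=\langle(\la_3-\xi^1)\sg_3,\sg_3\rangle .
\]

\begin{theorem}[Sharpness]\label{thm2}
In each of the following cases, $d(M)\ne0$ for all small $M$ outside a closed null set. The same is true within the subspace $M_4=M_5=0$.
\begin{enumerate}
\item[(i)] System \eqref{Q}, for every collision kernel.
\item[(ii)] System \eqref{NS} with $\mu,\kappa\propto\Theta^a$, for every collision kernel and all $a\in\R$ with at most one exception.
\item[(iii)] System \eqref{NS} with the Chapman--Enskog exponent $a=1-\gamma/2$, provided $\varkappa\ne0$.
\end{enumerate}
For $\gamma=0$ one has $\varkappa>0$. For each fixed $\mathsf b$ and each $\gamma_1<1$, there are at most finitely many $\gamma\in[0,\gamma_1]$ with $\varkappa=0$.
\end{theorem}

We do not decide whether $\varkappa$ vanishes for some kernel; in particular, (iii) is conditional for hard spheres. Also, the case $p=\infty$ of \eqref{main} sharpens the pointwise bound of \cite{CWW} near the characteristics, but we do not treat the spatial tails estimated there.

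\subsection{Key ingredients and ideas of the proof}
We first show that the low frequencies of $U$ solve the Navier--Stokes system with one extra term, the linear Burnett term, up to a time-integrable error in the flux. This uses the decomposition around the local Maxwellian of Liu, Yang and Yu \cite{LYY}. Weighted $L^2$ estimates suffice, so no pointwise Green's function is needed.

Next we subtract the two solutions. The hierarchy of \cite{BPW,Ko} never has to be constructed. What remains is a linear system around $\theta=(\theta_i)$, forced by a self-similar flux whose $L^1$ norm is of order $T^{-1}$. As in the scalar case \cite{Kato,Fu}, the Hopf--Cole transformation removes its diagonal part.

The main point is the coupling between families. An error in the $j$-th wave forces the $i$-th wave through the product of that error with $\theta_j$. A direct iteration loses one logarithm at each round, and so ends with a power $T^\delta$. However, the slowest mode of the $j$-th wave is $\pa_x\zeta_j$, and
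\[
\theta_j\pa_x\zeta_j=\tfrac12\alpha_j\pa_x(\zeta_j^2)
\]
is an exact derivative. For such a source, the integration by parts along distinct characteristics used in \cite{LZ,CWW} gives a harmless contribution. Lemma~\ref{lem:int} shows that everything except this mode interacts with all the waves in a time-integrable way. The mode is extracted with a time-dependent coefficient, in the spirit of shock tracking \cite{ZH}.

The forcing itself is removed by an explicit approximate solution. It has a tail $|x-\la_it|^{-1}$ between characteristics, akin to the long tails of \cite{BPW}. Its coefficients solve a finite linear system, which determines $d(M)$.

\subsection{Organization of the paper}
Section~\ref{s2} contains the linear and algebraic preliminaries. Section~\ref{s3} gives the decay estimates and the expansion for the Boltzmann solution. Both theorems are proved in Section~\ref{s4}, using heat-kernel estimates established in the Appendix.

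\section{Preliminaries}\label{s2}

\subsection{Basic properties of $L$ and $\Gamma$}
We use the following classical facts; see \cite{Grad,Guo,Ukai} and \cite[Section 2.1]{CWW}. The operator $L=-\nu+K$ is self-adjoint, $\nu\simeq\langle\xi\rangle^\gamma$, and $\langle Lg,g\rangle\le-c|\mathbb P_1g|^2_{L^2_\xi}$. The kernel of $K$ satisfies
\begin{equation}\label{kern}
|K(\xi,\xi_*)|\lesssim\frac{e^{-c|\xi-\xi_*|^2}}{|\xi-\xi_*|},\qquad
\int|K(\xi,\xi_*)|\langle\xi_*\rangle^{-b}d\xi_*\lesssim\langle\xi\rangle^{-b-1}.
\end{equation}
The function $\Gamma(f,g)$ is microscopic. The $L^\infty_b$ bounds for its gain and loss parts, with Minkowski's and H\"older's inequalities, give
\begin{equation}\label{Gam}
\|\nu^{-1}\Gamma(f,g)\|_{r,b}\lesssim\|f\|_{p,b}\|g\|_{q,b},\qquad \tfrac1r=\tfrac1p+\tfrac1q,\quad b\ge0 .
\end{equation}
For $b-\gamma>3/2$, $L$ is an isomorphism from the microscopic subspace of $L^\infty_b$ onto that of $L^\infty_{b-\gamma}$. If $h$ is a microscopic polynomial multiple of $\sqrt{\mathcal M}$, then $L^{-1}h=O(e^{-|\xi|^2/8})$; see \cite{Grad,Caf}.

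\subsection{The linearized Boltzmann equation}
Let $\mathbb G^t=e^{t(L-\xi^1\pa_x)}$. The spectral analysis of \cite{EP,Ukai} gives, in the operator norm of $L^2_\xi$,
\[
\|e^{t(L-i\eta\xi^1)}\|\lesssim e^{-c\min(\eta^2,1)t},\qquad
\|e^{t(L-i\eta\xi^1)}\mathbb P_1\|\lesssim|\eta|e^{-c\eta^2t}+e^{-ct}\quad(|\eta|\le1).
\]
Suppose $\hat h$ is supported in $[-1,1]$ and $b>3/2$. By Plancherel's theorem,
\begin{equation}\label{low}
\|\pa_x^k\mathbb G^th\|_{L^2}\lesssim T^{-\frac k2}\|h\|_{L^2},\qquad
\|\pa_x^k\mathbb G^th\|_{L^2}\lesssim T^{-\frac14-\frac k2}\|h\|_{1,b},
\end{equation}
with an extra factor $T^{-1/2}$ when $h$ is microscopic. If instead $\hat h$ vanishes on $(-\frac12,\frac12)$, then
\begin{equation}\label{high}
\|\mathbb G^th\|_{L^2}\lesssim e^{-ct}\|h\|_{L^2}.
\end{equation}
The next lemma is a version of the usual passage from $L^2$ to weighted supremum norms \cite{Ukai,Guo}.

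\begin{lemma}\label{lem:lift}
Let $\pa_th+\xi^1\pa_xh=Lh+\Sigma$ in the mild sense. For $p\in\{2,\infty\}$ and $b\ge0$,
\[
\|h(t)\|_{p,b}\lesssim e^{-ct}\|h(0)\|_{p,b}+\sup_{s\le t}e^{-c(t-s)}\big(\|\nu^{-1}\Sigma(s)\|_{p,b}+\|h(s)\|_{L^2}\big).
\]
For $p=2$ this also holds if the term $\xi^1\pa_xh$ is omitted from the equation.
\end{lemma}

\begin{proof}
Let $\mathbb S^t=e^{-t(\nu+\xi^1\pa_x)}$, let $\mathcal D$ be its Duhamel operator, and put $h^0=\mathbb S^th(0)+\mathcal D\Sigma$. For small $c$ we have $\int_0^t\nu e^{-(\nu-c)(t-s)}ds\lesssim1$, so $h^0$ obeys the stated bound. Now write
\[
h=\sum_{j<n}(\mathcal DK)^jh^0+(\mathcal DK)^nh,\qquad n\ge b+2 .
\]
By \eqref{kern}, each factor $K$ gains one velocity weight. It remains to pass from $L^2$ to $\|\cdot\|_{p,0}$.

With $\varphi(x)=|g(x,\cdot)|_{L^2_\xi}$, \eqref{kern} gives $|Kg|\lesssim\varphi$. This settles $p=2$, with or without transport. For $p=\infty$, integrate the kernel first in $\xi_*^2,\xi_*^3$ to obtain
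\[
|K\mathbb S^tKg|(x,\xi)\lesssim e^{-ct}\int_\R e^{-c(\xi^1-r)^2}\varphi(x-rt)\,dr\lesssim e^{-ct}t^{-1/2}\|g\|_{L^2}.
\]
The singularity at $t=0$ is integrable.
\end{proof}

\subsection{The fluid coefficients}

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[(i)] The matrix $A$ is symmetric and nonnegative. Its kernel is the direction of $\chi_0$, which is not an eigenvector of $\Lambda$. Moreover $A_i>0$, $A_{ij}=0$ if $i\ne j$ and $\la_i=\la_j$, and $\cQ$ takes values in the range of $A$.
\item[(ii)] If $(j,k)\ne(i,i)$, $\la_j=\la_k$ and $B_i^{jk}\ne0$, then $j=k$ and $\la_j\ne\la_i$.
\item[(iii)] Write $\mathcal F(r\mathbf e_3)=r\la_3\mathbf e_3+r^2\mathbf p+r^3\mathbf q+O(r^4)$. Then $\mathbf e_3,\mathbf p,\mathbf q$ are linearly independent, and $B_3\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $z\cdot Az=0$ exactly when $\xi^1\sum z_jE_j\in\ker L$, that is, when $\sum z_jE_j\in\R\chi_0$. The entries in question vanish by parity in $\xi^2,\xi^3$. The mass flux is linear, so $\cQ$ is orthogonal to $\ker A$.

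(ii) In terms of the density $\rho$, momentum $\mathsf m$ and energy $\mathsf E$, the Euler flux is
\[
\big(\mathsf m^1,\ \mathsf m^1\mathsf m/\rho+(\mathsf p,0,0),\ (\mathsf E+\mathsf p)\mathsf m^1/\rho\big),\qquad
\mathsf p=\tfrac23\big(\mathsf E-|\mathsf m|^2/(2\rho)\big).
\]
Only the triple speed $0$ needs attention. If $z_1=z_3=0$, then $\mathsf m^1=0$ and $\mathsf E=\frac32$. So $\cQ(z,z)$ is a multiple of $(z_4^2+z_5^2)(\mathbf e_3-\mathbf e_1)$.

(iii) Up to a positive factor in $r$, the line $r\mathbf e_3$ is $(\rho,\mathsf m^1,\mathsf E)=(1,0,\frac32)+r(1,\la_3,\frac52)$. In these three coordinates, the $r^2$ and $r^3$ coefficients of the flux are
\[
\big(0,\tfrac{10}9,\tfrac53\la_3\big)\qquad\text{and}\qquad\big(0,-\tfrac{10}9,-\tfrac{20}9\la_3\big).
\]
Together with $(1,\la_3,\frac52)$ they form a basis. The first has zero $\chi_0$ component and positive $\chi_1,\chi_4$ components, so its $E_3$ component is positive.
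\end{proof}

\subsection{Decay classes}
For a function of $(t,x)$, we write $h\in\cO(n)$ if
\begin{equation}\label{class}
\|\pa_x^kh(t)\|_p\le C\eps T^{\frac1{2p}-\frac{n+k}2}\qquad(0\le k\le k_0)
\end{equation}
for $p=1,\infty$. We write $h\in\cO_2(n)$ if \eqref{class} holds for $p=2$. For a function of $(t,x,\xi)$, we write $h\in\cW_b(n)$ if
\[
\|\pa_x^kh\|_{2,b}+T^{-1}\|x\pa_x^kh\|_{2,b}\le C\eps T^{\frac14-\frac{n+k}2}\qquad(0\le k\le k_0).
\]
The index $b$ is dropped for functions independent of $\xi$.

Initially $k_0=N:=50$. Each step below lowers $k_0$ by at most four, there are at most eleven successive steps, and $k_0=2$ is enough at the end. We therefore do not display $k_0$.

Leibniz' rule and the inequalities $\|h\|_\infty^2\lesssim\|h\|_2\|h_x\|_2$ and $\|h\|_1^2\lesssim\|h\|_2\|xh\|_2$ give
\begin{equation}\label{rules}
\begin{gathered}
\cW(n)\subset\cO_2(n)\cap\cO(n-\tfrac12),\qquad \Gamma(\cW_b(n),\cW_b(m))\subset\cW_{b-1}(n+m),\\
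\cW(n)\cW(m)\subset\cW(n+m),\qquad \cO_2(n)\cO_2(m)\subset\cO(n+m),\qquad \cO(n)\cO(m)\subset\eps\,\cO(n+m).
\end{gathered}
\end{equation}
A derivative raises $n$ by one.

\section{Decay and expansion of the 1D Boltzmann equation}\label{s3}

\subsection{Decay estimates}

\begin{proposition}\label{prop:BE}
Under \eqref{data}, equation \eqref{BE} has a unique small global solution. It satisfies $f_\lo\in\cW_{\beta-1}(1)$ and $\|f_\hi\|_{p,\beta-1}\lesssim\eps T^{-2}$ for $p=1,\infty$. Moreover,
\begin{equation}\label{flo}
\pa_tf_\lo+\xi^1\pa_xf_\lo=Lf_\lo+\Gamma(f_\lo,f_\lo)+\Sigma,\qquad \mathbb P_0\Sigma=0,\quad\Sigma\in\cW_{\beta-2}(4).
\end{equation}
\end{proposition}

\begin{proof}
For $a\in\{0,1\}$ and $b\in\{\beta-1,\beta\}$, define
\[
\|g\|_{\mathcal E^a_b}=\sup_tT^{-a}\Big\{\sum_{k\le N}T^{\frac14+\frac k2}\|\pa_x^kg_\lo\|_{2,b}
+T^{\frac14+\frac N2}\big(\|g_\hi\|_{2,b}+\|g_\hi\|_{\infty,b}\big)\Big\}.
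\]
This norm also controls $T^{\frac12-a}\|g\|_{\infty,b}$, and $T^{\frac{1+k}2-a}\|\pa_x^kg_\lo\|_{\infty,b}$ for $k<N$.

\emph{Step 1: the bilinear estimate.} Let $\|f\|_{\mathcal E^0_b}=\|g\|_{\mathcal E^a_b}=1$ and $\Pi=\Gamma(f,g)$. For $k\le N$ we claim that
\begin{gather*}
\|\nu^{-1}\pa_x^k\Pi_\lo\|_{1,b}\lesssim T^{a-\frac12-\frac k2},\qquad
\|\nu^{-1}\pa_x^k\Pi_\lo\|_{2,b}\lesssim T^{a-\frac34-\frac k2},\\
\|\nu^{-1}\Pi_\hi\|_{2,b}+\|\nu^{-1}\Pi_\hi\|_{\infty,b}\lesssim T^{a-\frac34-\frac N2}.
\end{gather*}
For $\Gamma(f_\lo,g_\lo)$ this follows from \eqref{Gam}, Leibniz' rule and $\|h_\hi\|_2+\|h_\hi\|_\infty\lesssim\|\pa_x^Nh\|_2$. Every other term has a high-frequency factor. For those we use \eqref{Gam} directly and let the derivatives fall on $\chi(D_x)$.

Put $\mathcal B(f,g)=\int_0^t\mathbb G^{t-s}\Pi(s)\,ds$. Since $\Pi$ is microscopic, \eqref{low} gives
\[
\|\pa_x^k\mathcal B_\lo\|_{L^2}\lesssim\int_0^{t/2}T^{-\frac34-\frac k2}S^{a-\frac12}ds
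+\int_{t/2}^t(1+t-s)^{-\frac34}T^{a-\frac12-\frac k2}ds\lesssim T^{a-\frac14-\frac k2}.
\]
By \eqref{high}, $\|\mathcal B_\hi\|_{L^2}\lesssim T^{a-3/4-N/2}$. Applying Lemma~\ref{lem:lift} to $\pa_x^k\mathcal B_\lo$ and to $\mathcal B_\hi$, we obtain
\begin{equation}\label{bil}
\|\mathcal B(f,g)\|_{\mathcal E^a_b}\lesssim\|f\|_{\mathcal E^0_b}\|g\|_{\mathcal E^a_b}.
\end{equation}
In the same way $\|\mathbb G^tf_0\|_{\mathcal E^0_\beta}\lesssim\eps$. The contraction principle gives a solution with $\|f\|_{\mathcal E^0_\beta}\lesssim\eps$. Uniqueness among solutions with $\sup_t\|f\|_{\infty,\beta}$ small follows from the damped transport formula, \eqref{Gam} and Gronwall's lemma.

\emph{Step 2: the spatial weight.} The function $g=xf$ solves
\[
\pa_tg+\xi^1\pa_xg=Lg+\Gamma(f,g)+\xi^1f .
\]
Its norms $\|g\|_{p,\beta-1}$, $p=2,\infty$, are locally bounded in time. To see this, truncate $x$ at $\pm R$ and use the Gronwall argument just mentioned, which is uniform in $R$. The first estimate in \eqref{low}, together with \eqref{high} and Lemma~\ref{lem:lift}, gives
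\[
\Big\|\int_0^t\mathbb G^{t-s}\xi^1f\,ds\Big\|_{\mathcal E^1_{\beta-1}}\lesssim\|f\|_{\mathcal E^0_\beta}.
\]
Now use \eqref{bil} on finite time intervals and absorb the small term. This yields $\|xf\|_{\mathcal E^1_{\beta-1}}\lesssim\eps$.

The commutator $[x,\chi(D_x)]$ is a constant multiple of $\chi'(D_x)$. Since $\chi'$ vanishes near $0$, we have $\|\chi'(D_x)f\|_{2,\beta}\lesssim\eps T^{-1/4-N/2}$. Hence $f_\lo\in\cW_{\beta-1}(1)$ and $\|xf_\hi\|_{2,\beta-1}\lesssim\eps T^{3/4-N/2}$. The bounds for $f_\hi$ follow.

Finally, \eqref{flo} holds with $\Sigma=\Gamma(f_\hi,f+f_\lo)_\lo-\Gamma(f_\lo,f_\lo)_\hi$. The estimates above give
\[
\|\Sigma\|_{2,\beta-2}+T^{-1}\|x\Sigma\|_{2,\beta-2}\lesssim\eps T^{-3/4-N/2}.
\]
Since $\hat\Sigma$ is supported in $[-2,2]$, the derivatives of $\Sigma$ obey the same bound.
\end{proof}

\subsection{Chapman--Enskog expansion with remainder}

\begin{proposition}\label{prop:CE}
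The function $u=U_\lo$ belongs to $\cW(1)$ and solves
\begin{equation}\label{CE}
\pa_tu+\pa_x\mathcal F(u)=\pa_x\big(\mathcal A^{\rm CE}(u)\pa_xu+\mathsf K\pa_x^2u+R\big),\qquad R\in\cW(4).
\end{equation}
Here $\mathcal A^{\rm CE}$ is the viscosity matrix of \eqref{NS} for the Chapman--Enskog coefficients, and $\mathsf K_{ij}=\langle\sg_i,(\la_j-\xi^1)\sg_j\rangle$.
\end{proposition}

\begin{proof}
We repeatedly use the following fact. Let $h\in\cW_b(1)$ be microscopic, with $b>3/2$. Then
\begin{equation}\label{ODE}
(\pa_t-L)h\in\cW_b(n)\quad\Longrightarrow\quad h\in\cW_b(n).
\end{equation}
Indeed, $e^{tL}$ decays exponentially on the microscopic subspace of $L^2$ and commutes with $x$ and $\pa_x$. Lemma~\ref{lem:lift}, without transport, then applies to $\pa_x^kh$ and $x\pa_x^kh$.

The map $\fm$ is smooth near $0$ with values in every $L^\infty_b$. Write $f_\lo=\fm(u)+g$. Then $g\in\cW_{\beta-1}(1)$ is microscopic. With $J_i(g)=\langle\xi^1E_i,g\rangle$, equation \eqref{flo} splits into
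\begin{gather}
u_t+\pa_x\big(\mathcal F(u)+J(g)\big)=0,\label{mac}\\
(\pa_t-L)g=-\mathfrak b(u)u_x+2\Gamma(\fm(u),g)+\Gamma(g,g)-\xi^1g_x+\fm'(u)J(g_x)+\Sigma .\label{mic}
\end{gather}
Here $\mathfrak b(z)=\xi^1\fm'(z)-\fm'(z)\mathcal F'(z)$ has microscopic values. The right side of \eqref{mic} lies in $\cW_{\beta-2}(2)$. By \eqref{ODE}, $g\in\cW_{\beta-2}(2)$. By \eqref{mac}, $u_t\in\cW(2)$ and $u_t+\Lambda u_x\in\cW(3)$.

For small $z$, a Neumann series gives a unique microscopic solution of
\[
L\mathfrak g(z)+2\Gamma(\fm(z),\mathfrak g(z))=\mathfrak b(z)
\]
with values in $L^\infty_\beta$. It is smooth in $z$, and $\mathfrak g(0)\mathbf e_j=\sg_j$. This is the equation for the first Chapman--Enskog correction at $\mathcal M_z$, divided by $\sqrt{\mathcal M}$. The classical solution lies in $L^\infty_\beta$ by the Gaussian bound on $L^{-1}$ in Section~2.1, so the two coincide. Therefore $-J(\mathfrak g(u)u_x)=\mathcal A^{\rm CE}(u)u_x$; see \cite{CC,LYY}.

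The function $g^{(1)}=g-\mathfrak g(u)u_x$ satisfies
\[
(\pa_t-L)g^{(1)}=2\Gamma(\fm(u),g^{(1)})+\Gamma(g,g)-\xi^1g_x+\fm'(u)J(g_x)-\pa_t(\mathfrak g(u)u_x)+\Sigma .
\]
The right side lies in $\cW_{\beta-3}(3)$, and hence so does $g^{(1)}$. Modulo $\cW_{\beta-3}(4)$ we may now replace $g_x$ by $\sum_j\sg_j\pa_x^2u_j$, and $\pa_t(\mathfrak g(u)u_x)$ by $-\sum_j\la_j\sg_j\pa_x^2u_j$. Also $\fm'(0)J=\mathbb P_0\xi^1$. Thus, modulo $\cW_{\beta-4}(4)$, the right side equals $-\sum_j\mathbb P_1(\xi^1-\la_j)\sg_j\,\pa_x^2u_j$.

Since $\beta-4>3/2$, a third use of \eqref{ODE} gives
\[
g^{(2)}:=g^{(1)}-\sum_jL^{-1}\mathbb P_1(\xi^1-\la_j)\sg_j\,\pa_x^2u_j\in\cW_{\beta-4}(4).
\]
Insert this in \eqref{mac} and use $J_i(L^{-1}h)=\langle\sg_i,h\rangle$. We obtain \eqref{CE} with $R=-J(g^{(2)})$.
\end{proof}

\section{Fluid approximation to the Navier--Stokes equation}\label{s4}

\subsection{Decay of the fluid solutions}

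\begin{proposition}\label{prop:NS}
Take $s_0=5N+5$. Under \eqref{data}, the solution of \eqref{Q} or \eqref{NS} is global and lies in $\cO_2(1)\cap\cO(\frac12)$.
\end{proposition}

\begin{proof}
Let $\hat G=\exp(-it\eta\Lambda-t\eta^2A)$. By Lemma~\ref{lem:alg}(i) and the theorem of Shizuta and Kawashima \cite{SK}, $|\hat G|\lesssim e^{-c\min(\eta^2,1)t}$. Duhamel's formula then gives $|\pa_\eta\hat G|\lesssim t\langle\eta\rangle e^{-c\min(\eta^2,1)t}$. We have
\[
\omega=G(t)\omega_0+\int_0^tG(t-s)\pa_x\mathcal N\,ds,\qquad \mathcal N=O(|\omega|^2)+O(|\omega|)\,\omega_x .
\]
Assume on $[0,t_1]$ that
\begin{equation}\label{boot}
\|\pa_x^k\omega\|_2\le C_1\eps T^{-\frac14-\frac k2}\qquad(k\le N).
\end{equation}

We first claim that $\|\omega\|_{H^{\ell}}\lesssim\eps T^{1/4}$ for $\ell=5N+4$. For \eqref{NS}, data small in $H^\ell$ give a global solution with $\|\omega\|_{H^\ell}\lesssim\|\omega_0\|_{H^\ell}$ \cite{Ka83,Ka87}. For \eqref{Q}, the flux $\cQ$ lies in the range of $A$. The viscous term therefore absorbs the derivative on $\cQ$ in the energy estimate, and
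\[
\tfrac d{dt}\|\omega\|_{H^\ell}^2\lesssim\|\cQ(\omega,\omega)\|_{H^\ell}^2\lesssim\|\omega\|_\infty^2\|\omega\|_{H^\ell}^2 .
\]
This gives local existence by Friedrichs' method. Since $\|\omega\|^2_\infty\lesssim C_1^2\eps^2T^{-1}$, it also gives the claim.

Interpolation with \eqref{boot} now yields $\|\pa_x^k\omega\|_2\lesssim C_1\eps T^{-N/2}$ for $k=N+1,N+2$. By the Leibniz, Bernstein and Moser inequalities, for $k\le N$,
\[
\|\pa_x^k\mathcal N_\lo\|_1\lesssim C_1^2\eps^2T^{-\frac12-\frac k2},\qquad
\|\pa_x^{k+1}\mathcal N_\hi\|_2\lesssim\|\pa_x^{N+1}\mathcal N\|_2\lesssim C_1^2\eps^2T^{-\frac12-\frac N2}.
\]
The integrals in Step 1 of the proof of Proposition~\ref{prop:BE} then give \eqref{boot} with $C(1+C_1^2\eps)$ in place of $C_1$. This closes the bootstrap.

For the $L^1$ bounds, apply $\|\check m\|_1^2\lesssim\|m\|_2\|m'\|_2$ to the multipliers $\eta^k\chi\hat G$ and $\eta^{-2}(1-\chi)\hat G$. This gives
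\[
\|\pa_x^kG(t)v_\lo\|_1\lesssim T^{\frac14-\frac k2}\|v\|_1,\qquad \|G(t)v_\hi\|_1\lesssim e^{-ct}\|\pa_x^2v\|_1 .
\]
Moreover $\|\pa_x^k\mathcal N\|_1\lesssim\eps T^{-1/2-k/2}$ for $k<N$. Splitting the Duhamel integral at $t/2$, we obtain $\|\pa_x^k\omega\|_1\lesssim\eps T^{1/4-k/2}$ for $k\le N-4$.
\end{proof}

\subsection{Leading waves and the error equation}
We call \emph{third-order flux} any expression
\[
\cC[u]=\mathsf K'u_{xx}+\mathsf B(u,u_x)+\mathsf C(u,u,u)
\]
with $\mathsf K'$ linear, $\mathsf B$ bilinear and $\mathsf C$ trilinear. By Taylor's formula, \eqref{rules} and Propositions~\ref{prop:CE} and~\ref{prop:NS}, both $u=U_\lo$ and $u=\omega$ satisfy
\begin{equation}\label{common}
u_t+\Lambda u_x=Au_{xx}+\pa_x\big(\cQ(u,u)+\cC[u]+R\big),\qquad u\in\cO_2(1)\cap\cO(\tfrac12),\quad R\in\cO(\tfrac72).
\end{equation}
The two equations have different third-order fluxes, which we call $\cC^{\rm B}$ and $\cC^{\rm F}$. Put
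\[
\mathcal G=\cC^{\rm B}-\cC^{\rm F},\qquad \mathcal I_i[w]=2\sum_{(j,k)\ne(i,i)}B_i^{jk}\theta_jw_k .
\]

\begin{proposition}\label{prop:err}
There is a function $w$ with $U_\lo-\omega-w\in\cO(\frac52)$ and $w_i=\pa_x(\Psi_i/\phi_i)$, where $\Psi_i$ and $\pa_x\Psi_i$ are bounded on bounded time intervals and
\begin{equation}\label{err}
\cP_i\Psi_i=\phi_i\big(\mathcal I_i[w]+\mathcal G_i[\theta]+R_i\big),\qquad R\in\cO(\tfrac{13}4),\qquad\|\Psi(0)\|_{W^{2,1}}\lesssim\eps .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: diagonal viscosity.} Let $P_{ij}=A_{ij}/(\la_j-\la_i)$ if $\la_i\ne\la_j$, and $P_{ij}=0$ otherwise. By Lemma~\ref{lem:alg}(i), $A+\Lambda P-P\Lambda=A^{\rm d}:=\operatorname{diag}(A_i)$. For a solution of \eqref{common}, the function $v=u+Pu_x$ therefore satisfies
\begin{equation}\label{v}
\cP_iv_i=\pa_x\big(\cQ(v,v)+\cC[u]+\cC^0[u]+R'\big)_i ,
\end{equation}
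where
\begin{align*}
\cC^0[u]&=(PA-A^{\rm d}P)u_{xx}+2P\cQ(u,u_x)-2\cQ(u,Pu_x),\\
R'&=R+P\pa_x(\cC[u]+R)-\cQ(Pu_x,Pu_x)\in\cO(\tfrac72).
\end{align*}
The flux $\cC^0$ is the same for both systems. By \eqref{rules}, the whole flux in \eqref{v} lies in $\cO(2)$, and all its terms except $\cQ(v,v)$ lie in $\cO(\frac52)$. Lemma~\ref{lem:heat}(i) gives $v\in\cO(1)$. Hence $u=v-Pu_x\in\cO(1)$.

\emph{Step 2: the leading waves.} The function $v(0)-\theta(0)$ has zero mass. By \eqref{data}, its primitive and the derivatives of that primitive are $O(\eps)$ in $L^1$. By \eqref{HC} and Lemma~\ref{lem:alg}(ii),
\[
\cP_i(v_i-\theta_i)=\pa_x\Big(\cQ_i(v+\theta,v-\theta)+\sum_{\la_j\ne\la_i}B_i^{jj}\theta_j^2+R''_i\Big),\qquad R''\in\cO(\tfrac52).
\]
Products of waves with different speeds are exponentially small in $t$ and have been included in $R''$. Apply both parts of Lemma~\ref{lem:heat} on a finite time interval. By \eqref{rules}, the first term contributes $C\eps$ times the $\cO(\frac32)$ norm of $v-\theta$, and it can be absorbed. Thus $v-\theta$ and $u-\theta$ lie in $\cO(\frac32)$. Consequently, for every third-order flux,
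\[
\cC[u]-\cC[\theta]\in\cO(\tfrac72).
\]

\emph{Step 3: the difference.} Let $v^{\rm B},v^{\rm F}$ correspond to $U_\lo,\omega$, and put $w=v^{\rm B}-v^{\rm F}$. Then $U_\lo-\omega-w=-P\pa_x(U_\lo-\omega)\in\cO(\frac52)$. Subtracting the two equations \eqref{v} gives
\[
\cP_iw_i=\pa_x\big(\cQ(v^{\rm B}+v^{\rm F},w)+\mathcal G[\theta]+R'''\big)_i,\qquad R'''\in\cO(\tfrac72).
\]
Also $w(0)=\pa_xW(0)$, where $W(0)$ and its derivatives are $O(\eps)$ in $L^1$. Since $\mathcal G[\theta]\in\cO(3)\subset\cO(\frac{11}4)$, the same absorption gives $w\in\cO(\frac74)$. Hence $\cQ(v^{\rm B}+v^{\rm F}-2\theta,w)\in\cO(\frac{13}4)$.

Define $W$ by Duhamel's formula, with initial value $W(0)$ and the flux above as source. Then $\pa_xW=w$ and
\[
\cP_iW_i=2B_i\theta_i\pa_xW_i+\mathcal I_i[w]+\mathcal G_i[\theta]+R_i,\qquad R\in\cO(\tfrac{13}4).
\]
By \eqref{HC}, $\Psi_i=\phi_iW_i$ satisfies \eqref{err}.
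\end{proof}

\subsection{The logarithmic wave}
Errors will be measured in the norm
\[
\|F\|_\cS=\int_0^\infty\|F(t)\|_1\,dt+\sup_t\big(T\|F(t)\|_1+T^{3/2}\|F(t)\|_\infty\big).
\]
It is finite on $\cO(\frac{13}4)$, and for functions bounded by $T^{-2}\log(1+T)e^{-cy_\la^2}$. It is in general infinite for $\mathcal G[\theta]$. We will use that, for $\la\ne\la'$,
\begin{equation}\label{sep}
|y_\la|+|y_{\la'}|\ge ct/\sqrt T,\qquad \langle y_\la\rangle\langle y_{\la'}\rangle\ge c\sqrt T .
\end{equation}

A smooth function of $y$ is called \emph{Gaussian} if each of its derivatives is $O(e^{-cy^2})$. Fix $i$. For a Gaussian $\bar F$ with $a=\int\bar F$, define $\psi_i^0$, and also define $\psi_i^+$, by
\begin{equation}\label{psi}
A_i(\psi_i^0)'+\frac y2\psi_i^0=\int_{-\infty}^y(a\bar h_i-\bar F),\qquad
A_i(\psi_i^+)'+\frac y2\psi_i^+=\frac12\int_{-\infty}^y\bar h_i,\qquad \psi_i^0(0)=\psi_i^+(0)=0 .
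\end{equation}
Put $\psi_i^-(y)=\psi_i^+(-y)$. The solution with right side $r$ is
\[
A_i^{-1}e^{-y^2/(4A_i)}\int_0^ye^{\tau^2/(4A_i)}r(\tau)\,d\tau .
\]
Hence $\psi_i^0$ is Gaussian, and $\psi_i^+$ has Gaussian decay at $-\infty$. Integration by parts gives
\begin{equation}\label{tail}
\psi_i^+(y)=y^{-1}+O(y^{-3}),\qquad(\psi_i^+)'(y)=O(y^{-2})\qquad(y\to+\infty).
\end{equation}
By \eqref{psi}, all derivatives of $\psi_i^\pm$ grow at most polynomially.

\begin{lemma}\label{lem:expl}
Let $\la$ be one of the three speeds and let $\bar F$ be Gaussian, with $a=\int\bar F$. Put
\[
(\delta,Z)=\begin{cases}\big(a,\ (\psi_i^0/\bar\phi_i)'\big),&\la=\la_i,\\[1mm]
\big(a/2,\ a(\psi_i^\sigma/\bar\phi_i)'\big),&\la\ne\la_i,\quad\sigma=\operatorname{sgn}(\la-\la_i).\end{cases}
\]
There is a function $\Psi$ with $\pa_x(\Psi/\phi_i)=\delta\log T\,\pa_x\zeta_i+z$ such that
\begin{gather*}
\|\Psi(0)\|_{W^{2,1}}+\|\cP_i\Psi-T^{-3/2}\bar F(y_\la)\|_\cS\le C,\qquad \|z\|_p\le CT^{-1+\frac1{2p}},\\
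\|h_j(z-T^{-1}Z(y_i))\|_\cS\le C\quad\text{if }\la_j=\la_i,\qquad \|h_jz\|_\cS\le C\quad\text{if }\la_j\ne\la_i .
\end{gather*}
The constant is proportional to the Gaussian bounds of $\bar F$ and $\bar F'$.
\end{lemma}

\begin{proof}
For any profile $\psi$,
\[
\cP_i\big(\delta\log T\,h_i+T^{-1/2}\psi(y_i)\big)=T^{-3/2}\big(\delta\bar h_i-(A_i\psi'+\tfrac y2\psi)'\big)(y_i).
\]
If $\la=\la_i$, then $\Psi=a\log T\,h_i+T^{-1/2}\psi_i^0(y_i)$ solves the equation exactly. In this case $z=T^{-1}Z(y_i)$, and the assertions follow from \eqref{sep}.

Now let $\la\ne\la_i$. The function $\Upsilon=\frac12\log T\,h_i+T^{-1/2}\psi_i^\sigma(y_i)$ satisfies $\cP_i\Upsilon=0$. We cut it off at the $\la$-wave:
\[
\Psi=\Upsilon\,I(y_\la),\qquad I(y)=\int_{\{\tau:\ \sigma\tau>\sigma y\}}\bar F(\tau)\,d\tau .
\]
At $t=0$, one of the two factors has Gaussian decay at each end of the line. This bounds $\Psi(0)$. Next,
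\[
\cP_i\Psi=\Upsilon\,\cP_iI-2A_i\Upsilon_xI_x,\qquad
\cP_iI=|\la-\la_i|T^{-1/2}\bar F(y_\la)+O(T^{-1}e^{-cy_\la^2}).
\]
For $t\ge1$ and $|x-\la t|\le\frac12|\la-\la_i|t$, \eqref{tail} gives
\[
\Upsilon=\frac1{|\la-\la_i|T}+O(T^{-3/2}\langle y_\la\rangle),\qquad\Upsilon_x=O(T^{-2}).
\]
Elsewhere $e^{-cy_\la^2}\lesssim e^{-c't}e^{-c'y_\la^2}$. Therefore $\cP_i\Psi-T^{-3/2}\bar F(y_\la)=O(T^{-2}e^{-cy_\la^2})$.

It remains to estimate $z$. By \eqref{sep} and \eqref{tail},
\[
e^{-cy_i^2}|I(y_\la)-a|\lesssim e^{-c't}e^{-c'y_i^2},\qquad |\psi_i^\sigma(y_i)I'(y_\la)|\lesssim T^{-1/2}e^{-c'y_\la^2}.
\]
Hence
\[
z=T^{-1}(\psi_i^\sigma/\bar\phi_i)'(y_i)\,I(y_\la)+O(T^{-3/2}e^{-cy_\la^2})+O(e^{-ct}e^{-cy_i^2}).
\]
Since $(\psi_i^\sigma/\bar\phi_i)'=O(\langle y\rangle^{-2})$, the remaining assertions follow from \eqref{sep}.
\end{proof}

We now choose the sources. For each speed $\la$, put
\[
\bar G^\la=\mathcal G\Big[\sum_{\la_j=\la}\bar\theta_j\mathbf e_j\Big],
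\]
with derivatives taken in $y$. Up to exponentially small terms, $\mathcal G[\theta]=\sum_\la T^{-3/2}\bar G^\la(y_\la)$. For $\la\ne\la_i$, put $\sigma=\operatorname{sgn}(\la-\la_i)$ and $\phi_i^\la=\bar\phi_i(\sigma\infty)$.

Let $\psi_i^0$ be given by \eqref{psi} for $\bar F_i^{\la_i}:=\bar\phi_i\bar G_i^{\la_i}$. For unknown numbers $a_i^\la$, $\la\ne\la_i$, define
\begin{equation}\label{ZF}
Z_i=\Big(\frac{\psi_i^0+\sum_{\la\ne\la_i}a_i^\la\psi_i^{\sigma}}{\bar\phi_i}\Big)',\qquad
\bar F_i^\la=\phi_i^\la\Big(\bar G_i^\la+2\sum_{\la_j=\la}B_i^{jj}\bar\theta_jZ_j\Big)\quad(\la\ne\la_i).
\end{equation}
We require that $a_i^\la=\int\bar F_i^\la$. These ten conditions form a linear system
\[
a=a^0(M)+\mathsf T(M)a,\qquad|\mathsf T(M)|\lesssim|M| .
\]
Its coefficients are holomorphic in a complex ball about $M=0$, because $\alpha_i$ and $1/\bar\phi_i$ are holomorphic there and the integrals converge uniformly. So for small $M$ there is a unique solution, and it is analytic in $M$. Define
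\begin{equation}\label{d}
d_i(M)=\int_\R\bar\phi_i\bar G_i^{\la_i}\,dy+\frac12\sum_{\la\ne\la_i}a_i^\la .
\end{equation}

We check that $d=O(|M|^3)$. We have $\bar\theta_j=M_j\bar h_j+O(|M|^2)$, and each $\bar h_j$ is even. The linear part of $\bar G^\la$ has zero integral, and $\int\bar h_j\bar h_k'=0$. Thus $\int\bar G^\la=O(|M|^3)$.

Since $\bar\phi_i'$ is an even function of size $O(|M|)$, an integration by parts gives $\int(\bar\phi_i-1)\bar G_i^{\la_i}=O(|M|^3)$. Finally, the part of $\psi_i^0$ that is linear in $M$ is even, so $\int\bar\theta_i(\psi_i^0/\bar\phi_i)'=O(|M|^3)$. Hence $a^0$, $a$ and $d$ are all $O(|M|^3)$.

Let $\Psi_i^*$ be the sum over $\la$ of the functions that Lemma~\ref{lem:expl} assigns to $\bar F_i^\la$. Since $|M|\lesssim\eps$, we have $\|\Psi^*(0)\|_{W^{2,1}}\lesssim\eps$ and
\begin{equation}\label{wstar}
\pa_x(\Psi_i^*/\phi_i)=d_i\log T\,\pa_x\zeta_i+z_i^*,\qquad\|z^*\|_p\lesssim\eps T^{-1+\frac1{2p}} .
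\end{equation}

Consider the terms of $\mathcal I_i[z^*]$. Those with $\la_j\ne\la_k$ are $O(\eps)$ in $\cS$, by Lemma~\ref{lem:expl}. By Lemma~\ref{lem:alg}(ii), the others have $j=k$ and $\la_j\ne\la_i$. In these we may replace $z_j^*$ by $T^{-1}Z_j(y_j)$ and $\phi_i$ by $\phi_i^{\la_j}$, again with an error $O(\eps)$ in $\cS$. Comparing with \eqref{ZF}, we conclude that
\begin{equation}\label{res}
\big\|\cP_i\Psi_i^*-\phi_i\big(\mathcal I_i[z^*]+\mathcal G_i[\theta]\big)\big\|_\cS\lesssim\eps .
\end{equation}

\subsection{The remainder: proof of Theorem~\ref{thm1}}
Put $\tilde\Psi=\Psi-\Psi^*$. By \eqref{err}, \eqref{wstar} and \eqref{res},
\begin{equation}\label{rem}
\cP_i\tilde\Psi_i=\phi_i\,\mathcal I_i\Big[\big(\pa_x(\tilde\Psi_k/\phi_k)+d_k\log T\,\pa_x\zeta_k\big)_k\Big]+\tilde R_i,\qquad
\|\tilde R\|_\cS+\|\tilde\Psi(0)\|_{W^{2,1}}\lesssim\eps .
\end{equation}
We look for a solution of the form $\tilde\Psi_i=m_i(t)h_i+\Xi_i$. We work in the Banach space $\mathcal X$ of pairs $(m,\Xi)$ with $m(0)=0$ and norm
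\[
\|(m,\Xi)\|_{\mathcal X}=\sup_t(|m|+T|m'|)+\|\Xi\|_\cY,
\]
where
\[
\|\Xi\|_\cY=\sup_t\sum_{k=0,1}\ \sum_{p=1,\infty}T^{\frac{1+k}2-\frac1{2p}}\|\pa_x^k\Xi\|_p
+\sum_{j}\int_0^\infty\!\!\int_\R h_j\big(|\Xi_x|+T^{-1/2}|\Xi|\big)\,dx\,dt .
\]

For $(m,\Xi)\in\mathcal X$, the argument of $\mathcal I_i$ in \eqref{rem} is $n_k\pa_x\zeta_k+z_k$, where
\[
n_k=m_k+d_k\log T,\qquad z_k=\pa_x(\Xi_k/\phi_k).
\]
We have $|\theta_j|\lesssim\eps h_j$ and $|z|\lesssim|\Xi_x|+T^{-1/2}|\Xi|$. Therefore
\[
\|\phi_i\mathcal I_i[z]\|_\cS\lesssim\eps\|\Xi\|_\cY .
\]
Let $\cH_i$ be the Duhamel operator of $\cP_i$. By Lemma~\ref{lem:mode}, the terms $n_k\pa_x\zeta_k$ contribute $Y_i+\cH_i[F_i]$ to the Duhamel formula, with
\[
\|Y\|_\cY+\|F\|_\cS\lesssim\eps\big(\sup_tT|m'|+|d|\big).
\]
Apply Lemma~\ref{lem:int} to the initial value $\tilde\Psi_i(0)$ and the source $\phi_i\mathcal I_i[z]+F_i+\tilde R_i$. Then add $Y_i$ to the second component of the resulting pair.

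In this way the Duhamel formula for \eqref{rem} defines an affine map of $\mathcal X$ into itself. Its Lipschitz constant is $O(\eps)$, and its value at $0$ is $O(\eps)$. It therefore has a fixed point of norm $O(\eps)$.

The fixed point gives a solution of \eqref{rem}. The difference $e$ between this solution and $\tilde\Psi$ is locally bounded in $W^{1,\infty}$ and satisfies
\[
\|e(t)\|_{W^{1,\infty}}\lesssim\int_0^t\big(1+(t-s)^{-1/2}\big)\|e(s)\|_{W^{1,\infty}}ds .
\]
So $e=0$, and
\[
\|\pa_x(\tilde\Psi_i/\phi_i)\|_p=\|m_i\pa_x\zeta_i+z_i\|_p\lesssim\eps T^{-1+\frac1{2p}},\qquad p=1,\infty .
\]
Combine this with \eqref{wstar}, Proposition~\ref{prop:err} and the bound on $f_\hi$ in Proposition~\ref{prop:BE}. This proves \eqref{main} for $p=1,\infty$, and the other values of $p$ follow by interpolation. Finally, $\|\pa_x\zeta_i\|_p=T^{-1+1/(2p)}\|\bar\zeta_i'\|_p$ gives \eqref{upper} and \eqref{limit}. \qed

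\subsection{Sharpness: proof of Theorem~\ref{thm2}}
A real-analytic map on a ball that is not identically zero vanishes only on a closed null set. It therefore suffices to show that $d(M)\ne0$ for $M=M_3\mathbf e_3$ with $M_3\ne0$.

For such $M$, we have $\bar\theta_j=0$ and $\bar\phi_j=1$ for $j\ne3$, and $\bar G^\la=0$ for $\la\ne\la_3$. The profile $\bar\theta_3$ has a fixed sign. Formula \eqref{d} reduces to
\begin{equation}\label{one}
d_3=\int\bar\phi_3\bar G_3^{\la_3},\qquad
d_i=\frac12\int\bar G_i^{\la_3}+B_i^{33}\int\bar\theta_3Z_3\quad(i\ne3).
\end{equation}

\emph{Case} (i). Here $\cC^{\rm F}=0$. In the notation of Lemma~\ref{lem:alg}(iii), $\bar G^{\la_3}$ equals $-\mathbf q\,\bar\theta_3^3$ plus an exact derivative, and $B_i^{33}=-\mathbf p_i$. Thus, modulo $\mathbf e_3$,
\[
d=-\tfrac12\mathbf q\int\bar\theta_3^3-\mathbf p\int\bar\theta_3Z_3 .
\]
This is not zero, because $\mathbf e_3,\mathbf p,\mathbf q$ are independent and $\int\bar\theta_3^3\ne0$.

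\emph{Cases} (ii) \emph{and} (iii). The Euler fluxes agree, and $\mathcal A=\Theta^{a-1+\gamma/2}\mathcal A^{\rm CE}$. At $z=r\mathbf e_3$ we have $\Theta=1+\sqrt{2/15}\,r+O(r^2)$. Also $\mathsf K_{33}=\varkappa$. Hence
\[
\bar G_3^{\la_3}=\varkappa\,\bar\theta_3''+e_a\,\bar\theta_3\bar\theta_3',\qquad e_a=\sqrt{\tfrac2{15}}\,A_3\big(1-\tfrac\gamma2-a\big).
\]
From $A_3\bar\phi_3'=B_3\bar\theta_3\bar\phi_3$, integration by parts gives
\[
\int\bar\phi_3\bar\theta_3\bar\theta_3'=-\frac{B_3}{2A_3}\int\bar\phi_3\bar\theta_3^3,\qquad
\int\bar\phi_3\bar\theta_3''=\frac{B_3^2}{2A_3^2}\int\bar\phi_3\bar\theta_3^3 .
\]
Therefore
\[
d_3=\frac{B_3}{2A_3}\Big(\frac{B_3\varkappa}{A_3}-e_a\Big)\int\bar\phi_3\bar\theta_3^3 .
\]
Since $B_3\ne0$, both cases follow. For $a=1-\gamma/2$ this is the coefficient of the KdV--Burgers equation \cite{KR,Fu}.

\emph{Maxwellian molecules.} The function $\mathbb P_1\xi^1E_3$ is a linear combination of the orthonormal functions
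\[
\varphi_1=\tfrac{\sqrt3}2\big((\xi^1)^2-\tfrac13|\xi|^2\big)\sqrt{\mathcal M},\qquad
\varphi_2=\tfrac1{\sqrt{10}}\,\xi^1(|\xi|^2-5)\sqrt{\mathcal M}.
\]
For $\gamma=0$ both are eigenfunctions of $L$ \cite{CC}, so $\sg_3$ lies in their span. Gaussian moments give $\langle\xi^1\varphi_1,\varphi_2\rangle=\sqrt{8/15}$ and $\langle\xi^1\varphi_l,\varphi_l\rangle=0$ for $l=1,2$. Hence
\[
\varkappa\ge\big(\sqrt{5/3}-\sqrt{8/15}\big)|\sg_3|_{L^2_\xi}^2>0 .
\]

\emph{Dependence on $\gamma$.} Fix $\mathsf b$ and let $\mathfrak H=L^2(\langle\xi\rangle^2d\xi)$. For complex $\gamma$ with $0\le\operatorname{Re}\gamma\le1$, the collision kernel is dominated in modulus by the sum of the kernels for $\gamma=0$ and $\gamma=1$. By \eqref{kern} and Schur's test, the operators $K_\gamma:L^2_\xi\to\mathfrak H$ are uniformly bounded.

Thus $\mathsf L_\gamma=(\mathbb P_0-L_\gamma)\langle\xi\rangle^{-\gamma}$ is a bounded family of operators on $\mathfrak H$. It is weakly holomorphic in the open strip, hence holomorphic there. For real $\gamma$ it is invertible: $\mathbb P_0-L_\gamma$ is invertible in $L^2_\xi$, and $(\mathbb P_0-L_\gamma)v=h\in\mathfrak H$ implies $\nu v=h+Kv-\mathbb P_0v\in\mathfrak H$. So
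\[
\sg_3^\gamma=-\langle\xi\rangle^{-\gamma}\mathsf L_\gamma^{-1}\mathbb P_1\xi^1E_3
\]
is real-analytic on $(0,1)$ with values in $\mathfrak H$. Hence $\varkappa$ is real-analytic on $(0,1)$.

It remains to prove continuity at $\gamma=0$. In the Dirichlet form of $L_0$, collisions with $|\xi-\xi_*|\le r$ contribute at most $Cr^3|g|^2_{L^2_\xi}$. So for microscopic $g$,
\[
-\langle L_\gamma g,g\rangle\ge r^\gamma(c-Cr^3)|g|^2_{L^2_\xi}.
\]
Fixing a small $r$ gives a spectral gap that is uniform in $\gamma\in[0,1]$. In particular, $\sg_3^\gamma$ is bounded in $\mathfrak H$.

By dominated convergence, $L_\gamma(\sg_3^\gamma-\sg_3^0)=(L_0-L_\gamma)\sg_3^0\to0$ in $L^2_\xi$ as $\gamma\to0$. Thus $\sg_3^\gamma\to\sg_3^0$ in $L^2_\xi$, and $\varkappa(\gamma)\to\varkappa(0)>0$. The zeros of $\varkappa$ therefore cannot accumulate in $[0,1)$. \qed

\section{Appendix}

Let $H_i(t,x)=(4\pi A_it)^{-1/2}e^{-(x-\la_it)^2/(4A_it)}$ and $\cH_i[F]=\int_0^tH_i(t-s)*F(s)\,ds$.

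\subsection{Convolution estimates}

\begin{lemma}\label{lem:heat}
\begin{enumerate}
\item[(i)] If $\|v_0\|_{W^{k_0+1,1}}\lesssim\eps$, then $H_i(t)*v_0\in\cO(1)$. If $F\in\cO(n)$ with $n<3$, then $\pa_x\cH_i[F]\in\cO(n-1)$ with the same $k_0$. The second statement also holds on finite time intervals, with a uniform constant.
\item[(ii)] If $\la_j\ne\la_i$, then $\pa_x\cH_i[\theta_j^2]\in\cO(\frac32)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first statement is standard. For the second, let $t\ge1$. Put all derivatives on the kernel for $s<t/2$, and only one for $s>t/2$. Then
\[
\|\pa_x^{k+1}\cH_i[F]\|_p\lesssim\eps T^{\frac1{2p}-1-\frac k2}\int_0^{t/2}S^{\frac{1-n}2}ds
+\eps T^{\frac1{2p}-\frac{n+k}2}\int_{t/2}^t\frac{ds}{\sqrt{t-s}}\lesssim\eps T^{\frac1{2p}-\frac{n-1+k}2}.
\]
For $t\le1$, use the second method on the whole interval.

(ii) This is the cancellation of \cite[Lemma 3.4]{LZ}. We may take $t\ge4$. The interval $s<\sqrt t$ contributes $\eps T^{1/(2p)-1-k/2}t^{1/4}$, as required. On the remaining interval we use
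\begin{equation}\label{cancel}
(\la_i-\la_j)\pa_x=\cP_i-\cP_{ij},\qquad \cP_{ij}=\pa_t+\la_j\pa_x-A_i\pa_x^2 .
\end{equation}
After multiplication by $\la_i-\la_j$, the integral over $[\sqrt t,t]$ becomes
\[
\theta_j^2(t)-H_i(t-\sqrt t)*\theta_j^2(\sqrt t)-\int_{\sqrt t}^tH_i(t-s)*\cP_{ij}\theta_j^2(s)\,ds .
\]
Here $\theta_j^2\in\cO(2)$ and $\cP_{ij}\theta_j^2\in\cO(4)$. The first term, and the part of the integral over $s>t/2$, lie in $\cO(2)$. The rest is bounded by
\[
\eps T^{\frac1{2p}-\frac{1+k}2}\Big(t^{-1/4}+\int_{\sqrt t}^\infty S^{-3/2}ds\Big)\lesssim\eps T^{\frac1{2p}-\frac34-\frac k2}.\qedhere
\]
\end{proof}

\subsection{Interaction estimates}

\begin{lemma}\label{lem:int}
There is a decomposition $H_i(t)*\Psi_0+\cH_i[F]=m(t)h_i+\Xi$, linear in $(\Psi_0,F)$, with $m(0)=0$ and
\[
\sup_t(|m|+T|m'|)+\|\Xi\|_\cY\lesssim\|\Psi_0\|_{W^{2,1}}+\|F\|_\cS .
\]
\end{lemma}

\begin{proof}
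For a source point $(s,y)$ and $t\ge s$, put
\[
X=y-\la_is,\qquad\varrho^2=S+X^2,\qquad\varpi(t;s,y)=\frac{T-S}{T+X^2}.
\]
Then $0\le\varpi\le1$, $\varpi=0$ at $t=s$, and $0\le\pa_t\varpi\le T^{-1}$. Define
\[
m(t)=\int\varpi(t;0,y)\Psi_0(y)\,dy+\int_0^t\!\!\int\varpi(t;s,y)F(s,y)\,dy\,ds .
\]
The bounds on $m$ follow at once. Splitting at $t/2$ gives, for $k=0,1$ and $p=1,\infty$,
\[
\|\pa_x^k\cH_i[F]\|_p\lesssim T^{\frac1{2p}-\frac{1+k}2}\|F\|_\cS .
\]
The terms $H_i*\Psi_0$ and $mh_i$ obey corresponding bounds. This controls the supremum in $\|\Xi\|_\cY$.

For the double integral, put $\mathsf D(t,x)=H_i(t-s,x-y)-\varpi h_i(t,x)$. By superposition, it suffices to prove that
\begin{equation}\label{point}
\int_s^\infty\!\!\int h_j\big(|\mathsf D_x|+T^{-1/2}|\mathsf D|\big)\,dx\,dt\le C\qquad\text{uniformly in }(s,y).
\end{equation}
The two terms of $\mathsf D$ are heat kernels at times $T-S$ and $T$, with centers a distance $|X|$ apart.

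\emph{The range $T\ge2\varrho^2$.} Here $1-\varpi\le\varrho^2/T$, and the mean value theorem gives $|\pa_x^k\mathsf D|\lesssim\varrho T^{-1-k/2}$. Since $\int h_j\,dx=1$, this range contributes at most $C\int_{2\varrho^2}^\infty\varrho T^{-3/2}dT\lesssim1$.

\emph{The range $T<2\varrho^2$.} We estimate the two terms separately. Since $\varpi\le T/\varrho^2$, the term $\varpi h_i$ contributes at most $C\int_0^{2\varrho^2}\varrho^{-2}dT\lesssim1$. For the other term, convolution of Gaussians bounds the $x$-integral by
\[
C(T-S)^{-1/2}\,T^{-1/2}\exp\big(-c(X+(\la_i-\la_j)t)^2/T\big).
\]
The integral of this over $S\le T\le2S$ is bounded. For $T\ge2S$ the prefactor is $O(T^{-1})$, and there are two cases.

If $\la_i=\la_j$, then $X^2\ge\varrho^2-T/2$. The integral is at most $C\int_0^{2\varrho^2}T^{-1}e^{-c\varrho^2/T}dT\lesssim1$.

If $\la_i\ne\la_j$, then the exponential has integral $O(2^{n/2})$ over $2^n\le T\le2^{n+1}$, whatever the value of $X$. This dyadic interval contributes $O(2^{-n/2})$, which is summable in $n$. This proves \eqref{point}.
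\end{proof}

\begin{lemma}\label{lem:mode}
Let $n(0)=0$, $n_*=\sup_tT|n'(t)|<\infty$ and $(j,k)\ne(i,i)$. Then
\[
B_i^{jk}\,\cH_i[\phi_i\,n\,\theta_j\pa_x\zeta_k]=Y+\cH_i[F],\qquad\|Y\|_\cY+\|F\|_\cS\lesssim|M|\,n_*,
\]
where $Y$ and $F$ depend linearly on $n$.
\end{lemma}

\begin{proof}
We have $|n|\le n_*\log T$. If $\la_j\ne\la_k$, the source is exponentially small by \eqref{sep}, and we take $Y=0$.

Otherwise, by Lemma~\ref{lem:alg}(ii), we may assume that $j=k$ and $\la_j\ne\la_i$. Put $V=\frac12\alpha_j\,n\,\phi_i\zeta_j^2$. Products of $\zeta_j$ with derivatives of $\phi_i$ are exponentially small. Up to such a term, the source equals $\pa_xV$. Since $V(0)=0$, \eqref{cancel} gives
\[
(\la_i-\la_j)\cH_i[\pa_xV]=V-\cH_i[\cP_{ij}V].
\]
Finally,
\[
|V|+T^{1/2}|V_x|+T|\cP_{ij}V|\lesssim|M|\,n_*\,T^{-1}\log(1+T)\,e^{-cy_j^2}.
\]
Hence $\|V\|_\cY+\|\cP_{ij}V\|_\cS\lesssim|M|n_*$.
\end{proof}

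\end{document}
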